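# Residues and Their Numerators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cattani, Dickenstein and Sturmfels showed that toric residues and global residues in the torus become polynomials after multiplication by suitable sparse resultants. We study how the resulting numerators factor. In their setting, outside two explicit families, the numerator of every non-zero toric residue is irreducible up to a monomial. For very ample degrees the monomial is absent, and the numerators generate the prime ideal of systems with two common zeros. In the torus, for arbitrary Newton polytopes with long enough edges, the numerator is reducible only if the residue splits into functions of disjoint sets of equations.

## §0. Introduction

The residue of a fixed polynomial with respect to a generic system is a rational function of the coefficients of the system. Up to a constant, it is determined by its poles and its zeros. The poles were located by Cattani, Dickenstein and Sturmfels [CDS]. Their Theorem 1.4 says that the toric residue for Newton polytopes $k_0P,\dots,k_nP$ becomes a polynomial when multiplied by the sparse resultant. Their Theorem 3.2 does the same for the global residue in the torus, using a product of facet resultants.

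For dense systems the numerators were studied in depth by Jouanolou [J]. D'Andrea and Khetan [DK] expressed them through toric subresultants, and Soprunov [S] gave determinantal formulas in the torus. The only general result on their factors known to us is due to Busé and D'Andrea [BD]. It gives irreducibility for the toric residue of a monomial on $\mathbf P^n$ when all degrees are at least two.

Our main results supply the zeros to go with both denominator formulas.

- Theorem 1.4 treats the toric residue of an arbitrary polynomial, for full-dimensional polytopes with any normal fans. If one polytope has at least $n+3$ lattice points and another at least $n+2$, the numerator is irreducible up to a monomial. In the setting of [CDS] this leaves two families, and both contain exceptions (Corollary 1.6).
- Theorem 2.1 sharpens the inclusion in [CDS, Theorem 1.4] to an equality. For very ample degrees it says exactly which rational functions are toric residues.
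- Theorem 3.4 factors the numerator of every global residue in the torus, for mixed systems whose polytopes are 3-jet ample. For polygons and smooth polytopes this means that all edges have lattice length at least 3, and the number 3 is optimal.
- Theorem 4.1 allows short edges when the polytopes share a normal fan. Together with a complete answer for unmixed polygons, it covers all dense systems with at least two non-linear equations.

As an illustration, take
$$f_1=a_0+a_1x+a_2x^2+a_3y+a_4xy,\qquad f_2=b_0+b_1x+b_2x^2+b_3y+b_4xy,$$
and put $[ij]=a_ib_j-a_jb_i$ and $R=[02]^2-[01][12]$. Then
$$\operatorname{Res}^T_f(x^2+y^2)=\frac{[02][03][34]+[04]\,R}{R\,[03][34]}.\tag{0.1}$$
The denominator is the one predicted by [CDS]. The Newton polygon has five boundary lattice points, so the numerator is irreducible by Theorem 4.2. If the monomial $xy$ is removed from both equations, four boundary points remain and the numerator splits:
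$$\operatorname{Res}^T_f(x^2+y^2)=\frac{[02]\,\bigl([03][23]-R\bigr)}{R\,[03][23]}.\tag{0.2}$$

Our method is to restrict the numerator to the polar hypersurface, where it is an explicit product. Exactly one irreducible factor passes through the locus where two branches of that hypersurface cross. We then show that there is no room for a second factor.

Formula (0.2) shows that irreducibility with no hypothesis is false. In the torus we do not classify all exceptions among polytopes with short edges; we do so only for unmixed polygons.

We work over $\mathbf C$, and irreducible factors are always counted with multiplicity.

## §1. Numerators of toric residues

Let $P_0,\dots,P_n\subset\mathbf R^n$ be $n$-dimensional lattice polytopes, translated so that $0\in\mathcal A_i:=P_i\cap\mathbf Z^n$. Let $V_i$ be the space of polynomials $f_i=\sum_{a\in\mathcal A_i}u_{ia}t^a$. Put $V=V_0\times\dots\times V_n$ and $A=\mathbf C[u_{ia}]$.

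Let $X\supset T=(\mathbf C^*)^n$ be the toric variety of $P_0+\dots+P_n$. Each $V_i$ is the space of sections of a line bundle $\mathcal L_i$, and it defines a morphism $\varphi_i:X\to\mathbf P(V_i^*)$ with image $X_i$. The fiber through $x\in T$ is $G_ix$, where $G_i$ is the finite group $\{\zeta\in T:\zeta^a=1\text{ for all }a\in\mathcal A_i\}$. The resultant $\mathcal R\in A$ is the irreducible equation of the hypersurface $\nabla$ of systems with a zero in $X$.

Let $h$ be a Laurent polynomial supported in the interior of $P_0+\dots+P_n$, that is, a dehomogenized form of critical degree. By [CCD, Theorem 0.4] (see [CDS, Proposition 1.3] and the remarks after it), its toric residue equals, for each $i$,
$$\operatorname{Res}_f(h)=(-1)^i\sum_{\xi}\frac{h(\xi)}{f_i(\xi)\,J_i(\xi)}.\tag{1.1}$$
Here $\xi$ runs over the common zeros in $T$ of the $f_j$ with $j\ne i$, and $J_i=\det(t_k\,\partial f_j/\partial t_k)_{j\neq i}$.

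Suppose the $\mathcal A_i$ together generate a proper sublattice. Averaging (1.1) over $\bigcap G_i$ shows that monomials outside it have residue zero. The other monomials have the same residue, up to sign, when it is computed in the sublattice. We therefore assume from now on that $\bigcap G_i=\{1\}$.

Put $N_h=\mathcal R\cdot\operatorname{Res}_f(h)$. By (1.1) this is a polynomial in the coefficients of $f_i$ for every $i$, so $N_h\in A$; this is the argument of [CDS]. It is homogeneous of degree $\deg\mathcal R-n-1$.

Write $V(x,y,\dots)$ for the space of systems vanishing at $x,y,\dots$. Let $W\subset X\times V$ be the vector bundle over $X$ with fibers $V(x)$, and let $W_T$ be its restriction to $T$. The torus action trivializes $W_T$.

Call a zero $x$ of $f$ *simple* if $X$ is smooth at $x$ and the $df_i(x)$ span the cotangent space. On $W_T$ this fails only in codimension two. At a simple zero the proper map $W\to V$ is an immersion, and its image is a smooth branch of $\nabla$. For $x\in T$ this branch has conormal vector $\bigl((-1)^iJ_i(x)x^a\bigr)_{i,a}$.

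**Proposition 1.1.** *There is a non-zero regular function $\delta$ on $W_T$ such that, for all $i$, $a$ and $h$,*
$$\frac{\partial\mathcal R}{\partial u_{ia}}(f)=(-1)^iJ_i(x)\,x^a\,\delta(x,f),\qquad N_h(f)=h(x)\,\delta(x,f).\tag{1.2}$$

**Proof:** At a simple zero, $d\mathcal R$ is a multiple of the conormal vector. This defines $\delta$ outside codimension two, hence everywhere. It is non-zero because $\mathcal R$ is reduced.

Let $(x,f)\in W_T$ be general. Then $f_1,\dots,f_n$ are general. They do not all vanish at $\zeta x$ for $1\ne\zeta\in G_0$, since $\zeta\notin G_j$ for some $j$. So $f_0$ vanishes at none of their common zeros except $x$. Replace $f_0$ by $f_0+\varepsilon t^a$ in (1.1) with $i=0$, multiply by $\mathcal R$, and let $\varepsilon\to0$. This gives the second identity. ⋄

We need a variant of the classical trisecant lemma, proved by the usual Terracini argument. Here $T_xY$ denotes the embedded tangent space and $\langle\ \rangle$ the projective span.

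**Lemma 1.2.** *Let $Y,Y'\subset\mathbf P^M$ be irreducible of dimension $d\geq1$, possibly equal, with $\dim\langle Y\rangle\ge d+2$.*

*(i) If $\Lambda$ is a linear space of dimension at most $d$, then $\dim\langle\Lambda,T_xY\rangle\ge\dim\Lambda+2$ for general $x\in Y$.*

*(ii) If $Z$ is closed of dimension at most $d$, the line through general points $x\in Y$ and $y\in Y'$ does not meet $Z\setminus\{x,y\}$.*

**Proof:** If (i) fails, projection from $\Lambda$ has zero differential on $Y$. It is then constant, so $\dim\langle Y\rangle\le d+1$.

Suppose (ii) fails. On a small open subset of $Y\times Y'$ there is then a holomorphic map $z=\alpha x+\beta y$, with $\alpha\beta\ne0$, into a smooth stratum $Z'$ of $Z$. Differentiating shows that $T_xY$ and $T_yY'$ lie in $\langle T_zZ',x,y\rangle$. This space has dimension at most $d+1$, because $z\in\langle x,y\rangle$. That contradicts (i) for $\Lambda=T_yY'$. ⋄

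Call $P_0,\dots,P_n$ a **large** family if one of the $\mathcal A_i$ has at least $n+3$ points and another has at least $n+2$.

Consider the triples $(x,y,f)$ with $x\in T$, $y\in X\setminus\bigcup G_ix$ and $f\in V(x,y)$. They form an irreducible variety of dimension $\dim W-1$. Let $W_2\subset W_T$ be the closure of its image.

**Proposition 1.3.** *For a large family, $W_2$ is a hypersurface along which $\delta$ vanishes to order one. Every other component of $\{\delta=0\}$ has the form $\{f_i(\zeta x)=0\}$ with $1\ne\zeta\in\bigcap_{j\ne i}G_j$.*

**Proof:** Let $x,y\in T$ be general. We first show that a general $f\in V(x,y)$ has no third zero in $X$. Let $\Gamma_i$ be the preimage under $\varphi_i$ of the line $\langle\varphi_i(x),\varphi_i(y)\rangle$. It is the base locus of the $f_i$ vanishing at $x$ and $y$.

If $|\mathcal A_i|$ is $n+1$ or $n+2$, the line is a general line of $\mathbf P^n$ or $\mathbf P^{n+1}$, so $\Gamma_i$ is a curve or a finite set, respectively. If $|\mathcal A_i|\ge n+3$, Lemma 1.2 gives $\Gamma_i=G_ix\cup G_iy$. No $X_j$ is a line, so for $\zeta\in G_i$ the point $\zeta x$ or $\zeta y$ lies in $\Gamma_j$ only if $\zeta\in G_j$. Hence $\bigcap\Gamma_i=\{x,y\}$.

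It follows that the points other than $x,y$ which lie in exactly $k$ of the $\Gamma_i$ form a set of dimension at most $n-k$. For $k=n$ this uses that two of the $\Gamma_i$ are finite. Vanishing at such a point imposes $n+1-k$ conditions on $V(x,y)$, so a general $f$ has no third zero.

As $f$ ranges over $V(x,y)$, each $df_i(x)$ ranges over a subspace of codimension at most one. It is unrestricted when $|\mathcal A_i|\ge n+2$, since then $\varphi_i(y)\notin T_{\varphi_i(x)}X_i$. Choosing differentials one at a time, with an unrestricted one last, we obtain $n$ independent ones. So $x$ and $y$ are simple zeros of a general $f\in V(x,y)$.

Near such an $f$, the hypersurface $\nabla$ consists of two smooth branches with independent conormal vectors. Thus $\mathcal R=ss'$ for local coordinates $s,s'$. On the branch $s=0$ we have $d\mathcal R=s'\,ds$, so $\delta$ is a unit times $s'$. This proves the first assertion.

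Let $(x,f)$ be a general point of another component of $\{\delta=0\}$. Then $x$ is simple and $d\mathcal R(f)=0$, so $f$ has a second zero $y$. The component is not $W_2$, so $y=\zeta x$ for a fixed $\zeta\ne1$ in $\bigcup G_i$. Vanishing at $\zeta x$ imposes one condition for each $i$ with $\zeta\notin G_i$. Hence there is exactly one such $i$. ⋄

**Theorem 1.4.** *Let $P_0,\dots,P_n$ be a large family and let $h\ne0$. Then $N_h$ is an irreducible polynomial times a monomial in the $u_{ia}$. If every $n$ of the sets $\mathcal A_i$ together generate $\mathbf Z^n$, then $N_h$ is irreducible.*

The last hypothesis holds if $n\le2$, if two of the $P_i$ are very ample, or if all the $P_i$ are equal.

**Proof:** By Propositions 1.1 and 1.3, $N_h$ vanishes to order one along $W_2$. So $N_h=Q_0Q$, where $Q_0$ is irreducible and $Q$ does not vanish on $W_2$. The coordinate ring of $W_T$ is factorial and $Q$ divides $h(x)\delta$ in it. Therefore
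$$Q(f)=c(x)\prod f_i(\zeta x)^{e_{i\zeta}}\qquad\text{for }f\in V(x),\tag{1.3}$$
where $c$ is a Laurent polynomial and $(i,\zeta)$ runs over the pairs in Proposition 1.3. If all $e_{i\zeta}$ vanish, the homogeneous polynomial $Q$ has degree zero. This settles the second assertion, since there are then no such pairs.

Now suppose $e_{i\zeta}>0$, so that $n\ge3$. Compare the expressions (1.3) for general $x$ and $y$ on $V(x,y)$, where $Q\ne0$. Unique factorization shows that $f_i(\zeta x)$ is proportional there to some $f_i(\zeta'y)$. Thus, for a fixed $\zeta'\notin G_i$, the lines
$$\ell_x=\langle\varphi_i(x),\varphi_i(\zeta x)\rangle\quad\text{and}\quad\ell'_y=\langle\varphi_i(y),\varphi_i(\zeta'y)\rangle$$
meet for all $x,y\in T$.

The lines meeting three pairwise skew lines sweep out at most a surface, whereas the $\ell'_y$ cover $\varphi_i(T)$. Hence any two of the lines $\ell_x$ meet. They do not lie in a plane, so they have a unique common point. This point is fixed by $T$, so it is a coordinate point. In other words, $f_i(\zeta x)$ is proportional on $V(x)$ to a fixed coefficient $u_{ia}$.

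We obtain $Q=c'(x)M$ on $V(x)$ for a fixed monomial $M$. Restricting to $V(x,y)$ shows that $c'$ is constant, so $\mathcal R$ divides $Q-c'M$. Since $\deg M=\deg Q<\deg\mathcal R$, we conclude that $Q=c'M$. ⋄

**Example 1.5.** The monomial can occur. Take $n=5$, $P_0=2P$ and $P_1=\dots=P_5=P$, where
$$P=\operatorname{conv}(0,\ e_1,\ e_2,\ e_1+e_2+2e_3,\ e_5,\ 2e_4+e_5).$$
The family is large, as $P$ has seven lattice points. The only support point with odd third coordinate is $a=e_1+e_2+e_3\in2P$. The substitution $t_3\mapsto-t_3$ shows that $\operatorname{Res}_f(t^m)$ is odd in $u_{0a}$ when $m_3$ is odd. Then $u_{0a}$ divides $N_{t^m}$.

**Corollary 1.6.** *Let $P_i=k_iP$ as in [CDS, Theorem 1.4], normalized so that $k_0\ge\dots\ge k_n$ and $\gcd(k_i)=1$. Theorem 1.4 applies except in two cases:*

*(a) $P$ has $n+1$ lattice points and $k_1=\dots=k_n=1$;*

*(b) $P$ has $n+2$ lattice points and $k_0=\dots=k_n=1$.*

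*Put $d=k_0$ in (a) and $d=\deg X_0$ in (b). If $d\ge3$, the conclusion of Theorem 1.4 fails for some $h$. If $d\le2$ and $P\cap\mathbf Z^n$ generates $\mathbf Z^n$, every $N_h$ is irreducible or constant.*

**Proof:** The number of lattice points in $kP$ increases strictly with $k$, and it is at least $\binom{n+2}{2}$ for $k\ge2$. This gives the list. In both cases let $p$ be the vector of signed maximal minors of the coefficient matrix, taken for $f_1,\dots,f_n$ in (a) and for $f_0,\dots,f_n$ in (b).

In (a), let $y_0,\dots,y_n$ be the vertex monomials, and take $h=y_0\cdots y_nH(y)$ with $H$ a form of degree $d-1$. In (1.1) with $i=0$, every $y(\xi)$ is proportional to $p$. So $N_h=H(p)N'$ with $N'$ independent of $H$. Taking $H=y_0^{d-1}$ and $H=y_1^{d-1}$ shows that $N'$ is a polynomial. For $d\geq3$, a product of general linear forms $H$ gives the required example. If $P$ is unimodular, every $h$ has this shape, and $N'$ is constant by degree.

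In (b), $N_h$ is $SL_{n+1}$-invariant by the transformation law [CCD, Theorem 0.1]. So it is a form of degree $d-1$ in $p$. Distinct monomials in $p$ of this degree have distinct torus weights, since $X_0$ satisfies no equation of degree less than $d$. Hence $N_{t^m}$ is a constant times a product of $d-1$ minors. It is non-zero by (1.2).

Finally, a non-zero linear form in $p$ is a generic determinant after a change of basis, so it is irreducible. ⋄

## §2. The ideal of numerators

Let $C_\rho$ be the $A$-module of Laurent polynomials with coefficients in $A$ supported in the interior of $P_0+\dots+P_n$. The content of [CDS, Theorem 1.4] is the inclusion $\mathcal R\cdot\operatorname{Res}_f(C_\rho)\subseteq A$. We now identify the left side. The proof combines the classical idea of adjoint hypersurfaces with the Koszul complex of [CDS, §2] and [DK]. For dense forms the map $h\mapsto N_h$ is the one studied by Jouanolou, and we claim no novelty in that case.

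Assume that all the $\mathcal L_i$ are very ample on $X$. Let $\Sigma\subset V$ be the closure of the set of systems with two distinct zeros in $X$. It is the closure of the image of a vector bundle over the complement of the diagonal in $X\times X$. So its ideal $I(\Sigma)$ is prime.

**Theorem 2.1.** *If the $\mathcal L_i$ are very ample and the family is large, then*
$$\mathcal R\cdot\operatorname{Res}_f(C_\rho)=I(\Sigma).$$
*The numerators $N_{t^m}$ of the interior monomials form a minimal generating set of $I(\Sigma)$.*

**Proof:** Each $N_h$ vanishes on $W_2$, which dominates $\Sigma$. This gives one inclusion.

Let $\mathcal M$ be the pullback to $W$ of $\omega_X\otimes\mathcal L_0\otimes\dots\otimes\mathcal L_n$. It is a reflexive sheaf on a normal variety. Elements of $C_\rho$ give sections of $\mathcal M$, and by (1.2) we may regard $1/\delta$ as a rational section of $\mathcal M$. By Proposition 1.3, its only pole over $T$ is a simple pole along $W_2$.

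It has no pole over a boundary divisor of $X$. Indeed, (1.2) keeps its form under changes of local coordinates and of trivializations of the $\mathcal L_i$. If $x$ is a general point of a boundary divisor, very ampleness shows that $x$ is the only zero of a general $f\in V(x)$, and that it is simple. So $d\mathcal R(f)\ne0$, and $\delta$ is a local generator of the dual of $\mathcal M$ at $(x,f)$.

Hence $N/\delta$ is a global section of $\mathcal M$ for every $N\in I(\Sigma)$.

The equations $f_i(x)=0$ of $W$ are locally part of a fiber coordinate system on $X\times V\to X$. So their twisted Koszul complex resolves $\mathcal M$. Its $j$-th term is a sum of pullbacks of the sheaves $\omega_X\otimes\bigotimes_{i\in I}\mathcal L_i$ with $|I|=n+1-j$. The group $H^j$ of this term vanishes for $1\le j\le n$, since $H^j(X,\omega_X\otimes\mathcal L)=0$ for ample $\mathcal L$ and $j>0$ [M]. It vanishes for $j=n+1$ by dimension. Therefore $C_\rho\to H^0(W,\mathcal M)$ is onto.

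Choose $h\in C_\rho$ mapping to $N/\delta$. Then $N-N_h$ vanishes on $\nabla$, so it is a multiple of $\mathcal R$. But $\mathcal R$ is itself a numerator, because $C_\rho$ contains an element of residue $1$ [DK, Theorem 2.1]. This proves the equality. The $N_{t^m}$ all have the same degree, and they are linearly independent by (1.2). ⋄

## §3. Numerators of residues in the torus

Let $\Delta_1,\dots,\Delta_n\subset\mathbf R^n$ be lattice polytopes of any dimensions. From now on $V_k$ denotes the space of Laurent polynomials supported in $\Delta_k$, and $V=V_1\times\dots\times V_n$. The global residue of a Laurent polynomial $q$ is the rational function on $V$ given by
$$\operatorname{Res}^T_f(q)=\sum_{\xi\in T,\ f(\xi)=0}\frac{q(\xi)}{\det(t_j\,\partial f_k/\partial t_j)(\xi)}.$$
We first study the functions that arise when only one equation varies.

Let $\mathcal L$ be very ample on a projective variety $Y$. Put $U=H^0(Y,\mathcal L)$ and regard $Y$ as a subvariety of $\mathbf P(U^*)$. Write $U(p,p',\dots)$ for the sections vanishing at $p,p',\dots$. A **polar sum** is a rational function on $U$ of the form
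$$\Phi(f)=\sum_{p\in S}\lambda_p(1/f).\tag{3.1}$$
Here $S\subset Y$ is finite and non-empty, $\mathcal L$ is trivialized near each $p$, and $\lambda_p$ is a non-zero linear functional on $\mathcal O_{Y,p}$ that kills a power of the maximal ideal $\mathfrak m_p$.

Let $e_p$ be the least exponent with $\lambda_p(\mathfrak m_p^{e_p})=0$, and put $r_p=f(p)$. The geometric series gives
$$\lambda_p(1/f)=\frac{B_p}{r_p^{e_p}},\qquad B_p=\sum_{j<e_p}(-1)^j\,r_p^{\,e_p-1-j}\,\lambda_p\bigl((f-r_p)^j\bigr).\tag{3.2}$$
On $U(p)$ we have $B_p=\pm\lambda_p(f^{e_p-1})$. This is a form of degree $e_p-1$ in the class of $f$ in $\mathfrak m_p/\mathfrak m_p^2$. It is non-zero, because $(e_p-1)$-th powers span $\mathfrak m_p^{e_p-1}/\mathfrak m_p^{e_p}$. So the numerator of $\Phi$ in lowest terms is the form $N=\Phi\prod r_p^{e_p}$, and
$$N=B_p\prod_{p'\ne p}r_{p'}^{e_{p'}}\qquad\text{on }U(p).\tag{3.3}$$

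**Lemma 3.1.** *Suppose that $\Delta_1$ is very ample, with toric variety $Y$, and that $\operatorname{Res}^T_f(q)\ne0$. For general $f_2,\dots,f_n$, the residue is a polar sum as a function of $f_1$.*

**Proof:** Let $C$ be the smooth compactification of the curve $C^\circ=\{f_2=\dots=f_n=0\}\subset T$. Define a 1-form $\omega$ on $C^\circ$ by
$$\omega\wedge df_2\wedge\dots\wedge df_n=q\,\frac{dt_1}{t_1}\wedge\dots\wedge\frac{dt_n}{t_n}.$$
By the residue theorem, $\operatorname{Res}^T_f(q)=-\sum_{c\in C\setminus C^\circ}\operatorname{res}_c(\omega/f_1)$.

The monomial map $C^\circ\to Y$ extends to $\varphi:C\to Y$. For $p\in\varphi(C\setminus C^\circ)$ choose a monomial $t^a$ trivializing $\mathcal L$ at $p$. Put $\lambda_p(g)=-\sum_c\operatorname{res}_c(\varphi^*g\cdot t^{-a}\omega)$, summed over the points $c\in C\setminus C^\circ$ above $p$. Discarding the zero functionals gives (3.1). ⋄

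In the next lemma, $e,e',e''$ and $r,r',r''$ belong to the points $p,p',p''$.

**Lemma 3.2.** *Let $N$ be the numerator of a polar sum.*

*(i) Suppose $p,p'\in S$ span a line containing no other point of $S$. Suppose also that some linear map $\mathbf C^2\to U(p,p')$ pulls $B_p$ and $B_{p'}$ back to non-zero multiples of $a^{e-1}$ and $b^{e'-1}$, where $a,b$ are the coordinates. Then exactly one irreducible factor of $N$ vanishes on $U(p,p')$. On this subspace, every other factor divides $\prod_{s\in S\setminus\{p,p'\}}r_s^{e_s}$.*

*(ii) Suppose $p,p',p''\in S$ span a plane containing no other point of $S$, and that none of $B_p,B_{p'},B_{p''}$ vanishes identically on $U(p,p',p'')$. Then exactly one irreducible factor of $N$ vanishes on $U(p,p',p'')$.*

**Proof:** Complete $r,r'$ (and $r''$ in (ii)) to linear coordinates on $U$. Give them weights $1/e$, $1/e'$ (and $1/e''$), and give the other coordinates weight zero. Taking the part of lowest weight is multiplicative. A polynomial vanishes on the subspace in question exactly when its lowest weight is positive.

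Let $B,B',B''$ be the restrictions of $B_p,B_{p'},B_{p''}$ to that subspace. Let $\Pi\neq0$ be the restriction of the product of the remaining $r_s^{e_s}$.

In (i) the lowest part of $N$ is $\Pi\cdot(Br'^{e'}+B'r^e)$. The second factor is a form that pulls back to $\alpha\,a^{e-1}r'^{e'}+\beta\,b^{e'-1}r^e$ with $\alpha\beta\ne0$. This binomial has coprime terms and a primitive difference of exponents, so it is irreducible. Hence so is the second factor, and (i) follows.

In (ii) the lowest part is
$$\Pi\cdot\Bigl(\bigl(Br'^{e'}+B'r^e\bigr)\,r''^{e''}+B''r^er'^{e'}\Bigr).$$
Work over the function field of $U(p,p',p'')$. The coefficient of $r''^{e''}$ is non-constant, squarefree and coprime to $rr'$. Eisenstein's criterion, applied to the reversed polynomial in $r''$, shows that the lowest part is irreducible over this field. This gives (ii). ⋄

The bundle $\mathcal L$ is **3-jet ample** if $U\to\bigoplus_j\mathcal L\otimes\mathcal O_Y/\mathfrak m_{p_j}^{k_j}$ is onto whenever the points $p_j$ are distinct and $\sum k_j\le4$.

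**Proposition 3.3.** *If $\mathcal L$ is 3-jet ample, the numerator $N$ of any polar sum is irreducible or constant. If $N$ is not constant, it determines $S$ and the exponents $e_p$.*

**Proof:** Suppose $|S|\ge2$. Any four points of $Y$ are independent, and the jets of types $(2,2)$ and $(2,1,1)$ can be prescribed. So Lemma 3.2 applies to all pairs and triples in $S$. One factor of $N$ vanishes on $U(p,p')$. By (i), a second factor would vanish on some $U(p,p',p'')$. The first factor vanishes there too, contradicting (ii).

Suppose $S=\{p\}$ and $k:=e_p-1\ge1$. Choose $z\in\mathfrak m_p$ with $\lambda_p(z^k)=1$, and choose $v_0,\dots,v_3\in U$ with $v_j\equiv z^j$ modulo $\mathfrak m_p^4$. Restrict $N=B_p$ to $f=\sum a_jv_j$, and give $a_j$ weight $j$. By (3.2) no weight above $k$ occurs. The part of weight $k$ is
$$H_k=a_0^{k+1}\cdot\bigl(\text{coefficient of }z^k\text{ in }(a_0+a_1z+a_2z^2+a_3z^3)^{-1}\bigr).$$
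A factorization of $N$ into forms of positive degree would induce one of $H_k$.

The form $H_k$ is not divisible by $a_0$. The substitution $\sum a_jz^j=\prod_{i=1}^3(1-x_iz)$ turns it into the complete symmetric polynomial $h_k(x_1,x_2,x_3)$. So it suffices that $h_k$ be irreducible. This is known [DZ], and here is a short proof. We have
$$\sum\partial_ih_k=(k+2)h_{k-1},\qquad\sum x_i^2\,\partial_ih_k=(k+1)h_{k+1}-h_1h_k.$$
So $h_{k-1}=h_k=h_{k+1}=0$ at a singular point of the curve $h_k=0$. By the linear recursion for the $h_j$, all later $h_j$ vanish too. Then $\prod(1-x_iz)^{-1}$ is a polynomial, which forces $x=0$. The plane curve is therefore smooth, and $h_k$ is irreducible.

For the last assertion, let a second polar sum, with point set $S'$, have the same non-constant numerator. Suppose $p\in S\setminus S'$, and take any $p'\in S'$. By (3.3) for $S'$, the form $N$ is non-zero on $U(p,p')$. By (3.3) for $S$ this forces $p'\notin S$, so $S\cap S'=\emptyset$.

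If $S$ had a second point $p''$, then $N$ would vanish on $U(p,p',p'')$, again contradicting (3.3) for $S'$. So $S=\{p\}$, and likewise $S'=\{p'\}$. On $U(p,p')$ the non-zero form $N$ is then a function of the 1-jet at $p$ alone, and also of the 1-jet at $p'$ alone. These jets are independent, so $N$ has degree zero, a contradiction.

By symmetry $S=S'$. The exponents can be read off from (3.3) if $|S|\ge2$, and from $\deg N$ otherwise. ⋄

Call a lattice polytope 3-jet ample if the line bundle it defines on its own toric variety is. This holds for a smooth polytope whose edges have lattice length at least $3$ [DR]. It holds for any polytope of dimension $d\geq2$ whose edges have lattice length at least $d+1$ [GZ].

**Theorem 3.4.** *Let $\Delta_1,\dots,\Delta_n$ be 3-jet ample, and let $q$ be any Laurent polynomial with non-zero residue. There is a partition $\{1,\dots,n\}=K_1\sqcup\dots\sqcup K_r$ such that, in lowest terms,*
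$$\operatorname{Res}^T_f(q)=\prod_{\nu=1}^r\frac{N_\nu}{D_\nu},$$
*where $N_\nu$ and $D_\nu$ involve only the $f_k$ with $k\in K_\nu$, and each $N_\nu$ is irreducible or constant. In particular, the numerator is irreducible or constant as soon as one facet resultant in the denominator involves all $n$ polynomials.*

**Proof:** Write the residue as $N/D$ in lowest terms, and fix $k$. Giving general values to the polynomials other than $f_k$ keeps $N$ and $D$ coprime. By Lemma 3.1 and Proposition 3.3, at most one irreducible factor of $N$ involves $f_k$. So the irreducible factors $Q$ of $N$ involve pairwise disjoint sets of indices $K(Q)$.

Let $k\in K(Q)$ and $l\notin K(Q)$. As a function of $f_k$, the residue has numerator $Q$ up to a scalar, and $Q$ does not depend on $f_l$. By the last assertion of Proposition 3.3, a general change of $f_l$ multiplies $D$ by a factor independent of $f_k$. Hence no irreducible factor of $D$ involves both $f_k$ and $f_l$. The sets $K(Q)$, together with the set of remaining indices, form the required partition. ⋄

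**Example 3.5.** Edges of length two do not suffice. Let $f_1=a_0+a_1t_1+a_2t_1^2$ have roots $\xi_1,\xi_2$. The residue of $t_1^{k+2}$ is $h_k(\xi_1,\xi_2)/a_2$. Its numerator is divisible by
$$a_1^2-4\cos^2\!\Bigl(\frac{\pi j}{k+1}\Bigr)a_0a_2\qquad\text{for }1\le j\le k/2.$$
Adjoining cubics $f_2(t_2),\dots,f_n(t_n)$ gives, for every $n$, numerators with arbitrarily many factors. Systems of $n$ univariate cubics show that the partition in Theorem 3.4 is needed.

## §4. Newton polytopes with short edges

In this section $n\ge2$, and $\Delta_1,\dots,\Delta_n$ are very ample $n$-dimensional polytopes with the same normal fan. Let $X$ be their toric variety. Each primitive inner facet normal $\eta_i$ has a divisor $D_i$, an open orbit $O_i\subset D_i$ and an irreducible facet resultant $\mathcal R_i$. Let $-a_i$ be the minimum of $\eta_i$ on $\Delta_1+\dots+\Delta_n$. Put
$$\mu_i=\max\bigl\{0,\ 1-a_i-\langle m,\eta_i\rangle:\ m\in\operatorname{supp}q\bigr\},\qquad N_q=\operatorname{Res}^T_f(q)\cdot\prod_i\mathcal R_i^{\mu_i}.\tag{4.1}$$
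For $q=t^m$ this is exactly the polynomial of [CDS, Theorem 3.2]. It is zero if all $\mu_i$ vanish.

We make Lemma 3.1 explicit. Fix $i$ with $\mu_i>0$, and choose monomial coordinates $(z,w)$ on $T\cup O_i\cong\mathbf C\times(\mathbf C^*)^{n-1}$. Multiply each $f_k$ by a monomial, and $q$ by their product, so that
$$f_k=g_k(w)+O(z),\qquad q=z^{1-\mu_i}\bigl(\bar q(w)+O(z)\bigr),$$
with $g_k$ the facet form and $\bar q\ne0$.

For general $f_2,\dots,f_n$, the curve $C$ lies in $X$ and meets the boundary transversally, in the open orbits of the divisors. At $p\in C\cap O_i$ we have $\bar q(p)\ne0$ and $\omega=\pm z^{-\mu_i}(\bar q(p)/J'(p)+O(z))\,dz$, where $J'=\det(w_j\,\partial g_k/\partial w_j)_{k\ge2}$. So $S$ is the union of the sets $C\cap O_i$ with $\mu_i>0$, and
$$e_p=\mu_i,\qquad B_p=\pm\frac{\bar q(p)}{J'(p)}\,\tau_p^{\mu_i-1}\quad\text{on }U(p).\tag{4.2}$$
Here $\tau_p$ is the derivative $df_1/dz$ along $C$ at $p$. It equals $\pm J(p)/J'(p)$, where $J$ is the Jacobian determinant of $f_1,\dots,f_n$ with respect to $\partial_z$ and the $w_j\partial_{w_j}$.

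As a polynomial in $f_1$, the resultant $\mathcal R_i$ is a constant times $\prod_{p\in C\cap O_i}r_p$. Thus $N_q$ specializes to the numerator of the polar sum, up to a constant.

**Theorem 4.1.** *Suppose that $\mu_i>0$ for some $i$ such that the facets $\Delta_1^{\eta_i},\dots,\Delta_n^{\eta_i}$ form a large family in dimension $n-1$. Then $N_q$ is irreducible.*

**Proof:** Say $i=1$, and write $\mu=\mu_1$. Renumber so that $\Delta_1^{\eta_1}$ has at least $n+2$ lattice points and $\Delta_2^{\eta_1}$ has at least $n+1$. Embed $X$ by $\Delta_1$, so that Lemma 1.2 applies to $Y=D_1$ with $d=n-1$.

In the embedding by any $\Delta_k$, the orbits $O_j$ with $j\ne1$ miss $\langle D_1\rangle$. Also $T_xX\cap\langle D_1\rangle=T_xD_1$ for $x\in O_1$, since very ampleness provides a lattice point at distance one from the facet.

*Step 1: general position.* Let $f'=(f_2,\dots,f_n)$ be general. We claim that $|C\cap O_1|\ge2$, and that the following hold for all distinct $x,x'\in C\cap O_1$ and all $y\in C\cap O_j$ with $j\ne1$.

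(a) The tangent lines of $C$ at $x$ and $x'$ are skew.

(b) The plane $\langle x,x',y\rangle$ contains no other boundary point of $X$, and none of the tangent lines of $C$ at $x,x',y$.

The tuples $(x,x',f')$ with $f'$ vanishing at both points form an irreducible variety of the same dimension as the space of all $f'$. So do the tuples $(x,x',y,f')$. It is therefore enough to check (a) and (b) for general tuples.

Fix general $x,x'\in O_1$. For $f_k$ vanishing at both points, $df_k(x)$ ranges over a subspace of codimension at most one, and it is unrestricted for $k=2$. Given any non-zero tangent vector $v$ at $x$, we can choose $df_n(x),\dots,df_2(x)$ successively to form a basis of $v^\perp$. So the tangent direction of $C$ at $x$ is general, and likewise at $x'$. In particular both intersections with $D_1$ are transversal and persist when $f'$ is perturbed. This gives $|C\cap O_1|\ge2$.

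If (a) failed, we would have $T_xX\subset\langle x,T_{x'}X\rangle$. Intersecting with $\langle D_1\rangle$ gives $T_xD_1\subset\langle x,T_{x'}D_1\rangle$, contrary to Lemma 1.2(i).

For (b), project from $y$ and apply Lemma 1.2(ii) to the images of $D_1$ and of the boundary. Any further boundary point in the plane must lie on $\langle x,y\rangle$ or $\langle x',y\rangle$. Lemma 1.2(ii) with $Y'=D_j$ rules this out.

The same lemma shows that $\langle x,x'\rangle$ misses $T_yX\cap\langle D_1\rangle$, which has dimension at most $n-1$. So the plane meets $T_yX$ only in $y$.

Next, $y\notin T_xX$. Otherwise $T_xX$ would contain $D_j$, and hence $\langle T_yD_j,T_xD_1\rangle$, which has dimension at least $n+1$. Finally, $\langle T_xX,y\rangle\cap\langle D_1\rangle$ has dimension at most $n$, so it misses the general point $x'$. Hence the plane meets $T_xX$ only in $x$. The same holds for $x'$, which proves (b).

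*Step 2: only one factor involves $f_1$.* By Step 1 and (4.2), Lemma 3.2 applies to every pair $x,x'\in C\cap O_1$ and to every triple $x,x',y$ with $y\in S\setminus O_1$.

The variety of all $(x,x',f)$ with $x\ne x'$ in $O_1$ and $f\in V(x,x')$ is irreducible, and $N_q$ vanishes on it by (3.3). Write $N_q=Q_0Q$, where $Q_0$ is irreducible and vanishes on this variety. For general $f'$, Lemma 3.2 shows that $Q$ vanishes on no $U(x,x')$ and on no $U(x,x',y)$.

So none of the factors $r_p$ in (3.3) divides the restriction of $Q$ to $U(x)$. This restriction is therefore a non-zero multiple of $\tau_x^b$, where $b$ is the degree of $Q$ in $f_1$. The same holds at $x'$. By (a), $\tau_x$ and $\tau_{x'}$ are independent on $U(x,x')$. Hence $b=0$.

*Step 3: every factor involves $f_1$.* Let $\delta$ be the function of Proposition 1.1 for the facet system $g_1,\dots,g_n$. As $r_x\to0$, the ratio $\mathcal R_1/r_x$ tends to $\pm J'(x)\delta$, by (1.2). With (4.2) this gives, for general $x\in O_1$,
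$$N_q=\pm\,\bar q(x)\,J(x)^{\mu-1}\,\delta^{\mu}\prod_{j\ne1}\mathcal R_j^{\mu_j}\qquad\text{on }V(x).\tag{4.3}$$

On $V(x)$, the function $J(x)$ is a generic determinant. Each $\mathcal R_j$ stays irreducible, since the coefficients on the $j$-th facets remain independent. The form $\delta$ is irreducible by Proposition 1.3, since the torus action makes $W_2$ a product. Its degree in $f_1$ is $|C\cap O_1|-1\geq1$.

Thus every irreducible factor of (4.3) involves $f_1$. The homogeneous polynomial $Q$ does not involve $f_1$, so it is constant. ⋄

For unmixed systems in two variables the answer is complete.

**Theorem 4.2.** *Let $\Delta_1=\Delta_2=P$ be a lattice polygon with $b$ boundary lattice points. Then $N_q$ is irreducible or constant for every $q$ if and only if $b\ge5$.*

**Proof:** Let $b\ge5$, and let $g$ be the genus of $C$, which is the number of interior lattice points of $P$. By Pick's formula, $\mathcal L|_C$ has degree $2g-2+b\ge2g+3$. So it is 3-jet ample by Riemann–Roch. The map $V_1\to H^0(C,\mathcal L)$ is onto, since $H^1(X,\mathcal O_X)=0$. Proposition 3.3 with $Y=C$ shows that at most one factor of $N_q$ involves $f_1$.

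Now $N_q$ is a semi-invariant of the connected group $GL_2$ acting on $(f_1,f_2)$, and hence so is each of its factors. Each factor therefore has the same degree in $f_1$ and $f_2$, so there is at most one.

For the converse, take $q$ supported on the boundary of $2P$, so that all $\mu_i\le1$. Let $w$ be the primitive monomial along an edge, oriented counterclockwise. The polar sum reads
$$\operatorname{Res}^T_f(q)=\sum_{\text{edges}}\ \sum_{g_2(w)=0}\frac{\bar q(w)}{g_1(w)\,w\,g_2'(w)}.\tag{4.4}$$
This depends only on the boundary coefficients and on the cyclic sequence of edge lengths.

If $b=3$, the linear map $q\mapsto\mathcal R_1\mathcal R_2\mathcal R_3\operatorname{Res}^T_f(q)$ is injective on the six-dimensional space of such $q$, by (4.2). By $SL_2$-invariance its values are quadratic forms in the three brackets $\mathcal R_i$. So every quadratic form occurs, including a product of two general linear forms.

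If $b=4$, the edge lengths are $(2,1,1)$ or $(1,1,1,1)$. By (4.4), one polygon of each type suffices. The first type is (0.2). For the second take $f_1=a_0+a_1x+a_2xy+a_3y$, and $f_2$ similarly. Then (4.4) gives
$$\operatorname{Res}^T_f(x^2+y^2)=-\frac{[02]\,\bigl([01][12]+[03][23]\bigr)}{[01][12][03][23]}.\qquad\diamond$$

**Corollary 4.3.** *Let $f_1,\dots,f_n$ be dense polynomials of positive degrees, at least two of them non-linear. Then $N_q$ is irreducible for every Laurent polynomial $q$ with non-zero residue.*

**Proof:** All facet families are large, and Theorem 4.1 applies, except for two conics in the plane. In that case $b=6$ and Theorem 4.2 applies. There $N_q$ is not constant, since each $\mathcal R_i$ has degree two in $f_1$. ⋄
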